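\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{bibl}{Bibliographical remark}
\newtheorem*{conv}{Convention}
\newtheorem*{quest}{Question}

\newcommand{\pa}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Fm}{\mathfrak{F}}
\newcommand{\rk}{\operatorname{rk}}

\title[Deciding hierarchical incompleteness]
{A decision procedure and a transfer theorem for hierarchical incompleteness results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

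\begin{abstract}
Many incompleteness theorems, among them those of Rosser, Guaspari, and Solovay, are $\forall\exists$ or $\exists\forall$ statements about the Lindenbaum algebra of a theory, with predicates for the levels of the arithmetical hierarchy. We give a decision procedure for all such statements about $\pa$. We also prove that if such a statement mentions only the first $m$ levels and holds for all consistent r.e.\ extensions of $\pa$, then it holds, with the levels shifted by $n$, for all consistent, $\Sigma_{n+1}$-definable, $\Pi_n$-complete extensions of $\IS_{n+m}$. Here $\Pi_n$-completeness cannot be replaced by soundness. If one free variable is allowed, as in Kripke's theorem on flexible formulae, the two-quantifier theory becomes undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Incompleteness theorems for r.e.\ theories often have counterparts for arithmetically definable ones. \citet{kk2017} and \citet{ss2017} showed this for the G\"odel--Rosser theorem, and \citet{blanck2021} for theorems of Mostowski, Kripke, and Woodin. These generalisations were obtained one at a time, and Blanck closes by asking which of the results in the first five chapters of \citet{lindstrom2003} admit them. This paper answers that question for a class of statements specified by logical form alone. It also shows that the truth of these statements can be settled by an algorithm.

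Fix $n\geq 0$. Let $\B_n(\T)$ be the Boolean algebra of all arithmetical sentences modulo provable equivalence in $\T$, with predicates $L_1,L_2,\dots$, where $L_k$ holds of the sentences that are $\T$-equivalent to $\Sigma_{n+k}$ sentences. A \emph{two-quantifier statement} is a first-order sentence in this signature of the form $\forall\bar x\exists\bar y\,\Theta$ or $\exists\bar x\forall\bar y\,\Theta$, with $\Theta$ quantifier-free. The G\"odel--Rosser theorem is one, and so is the density of the $\Sigma_{n+k}$ sentences under provable implication. Since partial conservativity is a universal condition, further examples are the existence of Orey sentences and the theorems of Guaspari, Solovay, and H\'ajek on partially conservative sentences \citep{guaspari1979,hajek1979}.

\begin{thm}\label{thm:decide}
The set of two-quantifier statements true in $\B_0(\pa)$ is decidable. The same two-quantifier statements are true in $\B_n(\T)$ for every $n$ and every sound, $\Sigma_{n+1}$-definable, $\Pi_n$-complete extension $\T$ of $\pa$.
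\end{thm}

Without the soundness assumption, there are three test cases.

\begin{thm}\label{thm:transfer}
Let $\Phi$ be a two-quantifier statement whose predicates are among $L_1,\dots,L_m$, where $m\geq1$. The following are equivalent, and it is decidable whether they hold:
\begin{enumerate}
\item $\B_0(\T)\models\Phi$ when $\T$ is any of $\pa$, $\pa+\lnot\mathrm{Con}_{\pa}$, and $\pa+\lnot\mathrm{RFN}_{\Sigma_1}(\pa)$;
\item $\B_0(\T)\models\Phi$ for every consistent r.e.\ extension $\T$ of $\pa$;
\item $\B_n(\T)\models\Phi$ for every $n$ and every consistent, $\Sigma_{n+1}$-definable, $\Pi_n$-complete extension $\T$ of $\IS_{n+m}$.
\end{enumerate}
\end{thm}

Thus every two-quantifier theorem about consistent r.e.\ extensions of $\pa$ has a hierarchical generalisation, and a sufficient amount of induction can be read off its statement.

The closest earlier result is the decision procedure of \citet{ls2008} for the $\forall\exists$ theory of the lattice of $\Sigma_1$ sentences of $\pa$. Theorem~\ref{thm:decide} adds negation, arbitrary sentences, and all the levels at once. The interaction between levels has so far been studied case by case, recently by \citet{kogure2024,kogure2025}. Some bound on the quantifiers is necessary, since the full first-order theory of the lattice of $\Sigma_1$ sentences is not arithmetical \citep{shavrukov2010}.

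The proofs occupy Sections \ref{sec:principles} and \ref{sec:decision}. In Section~\ref{sec:applications} we derive a finite criterion for the existence of partially conservative sentences, and show that the theorems fail in two directions. First, $\Pi_n$-completeness cannot be replaced by soundness. Secondly, the two-quantifier theory of \emph{formulae with one free variable}, to which Kripke's theorem belongs, is undecidable.

\section{Notation and conventions}

All theories are in the language of arithmetic, and $\Th_\Gamma(\N)$ is the set of true $\Gamma$ sentences. A theory is \emph{$\Gamma$-sound} if its $\Gamma$ theorems are true, and \emph{$\Gamma$-complete} if it proves $\Th_\Gamma(\N)$. A $\Pi_n$-complete theory is $\Sigma_{n+1}$-complete, and it is $\Sigma_n$-sound if consistent. A theory is \emph{$K$-inconsistent} if, for some $\Sigma_K$ formula $\chi(y)$, it proves $\exists y\chi(y)$ and refutes $\chi(j)$ for every $j\in\omega$. By pairing, $\chi$ can be taken to be $\Pi_{K-1}$.

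\begin{conv}
We fix $n\geq0$ and $m\geq1$, and $k$ ranges over $1,\dots,m$ unless otherwise stated. A theory is \emph{admissible} if it is a consistent, $\Sigma_{n+1}$-definable, $\Pi_n$-complete extension of $\IS_{n+m}$. We write $\B(\T)$ for $\B_n(\T)$ with only the predicates $L_1,\dots,L_m$.
\end{conv}

For $0\leq d\leq m$, an admissible theory has \emph{degree $d$} if it is $\Sigma_{n+d}$-sound and, in case $d<m$, also $(n+d+1)$-inconsistent. By $\Sigma_{n+1}$-completeness, an admissible theory that is not $\Sigma_{n+1}$-sound has degree $0$, and one that is $\Sigma_{n+1}$-sound but not $\Sigma_{n+2}$-sound has degree $1$.

\begin{definition}
A \emph{frame} is a nonempty set with preorders $\leq_1,\dots,\leq_m$ such that $x\leq_k y$ implies $x\equiv_{k-1}y$. Here $\equiv_k$ is the equivalence relation induced by $\leq_k$, and $\equiv_0$ is the total relation. The frame is
\begin{enumerate}
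\item \emph{arboreal} if $x,y\leq_k z$ always implies $x\leq_k y$ or $y\leq_k x$;
\item \emph{$d$-rooted} if it has a point $e$ such that $e\equiv_{k-1}x$ implies $e\leq_k x$, for all $x$ and $1\leq k\leq d$.
\end{enumerate}
\end{definition}

The $\equiv_k$-classes are called \emph{$k$-classes}. The terms \emph{$k$-predecessor}, \emph{$k$-successor}, and \emph{$k$-upset} refer to the reflexive relation $\leq_k$. In a finite arboreal frame, the $k$-classes inside a given $(k-1)$-class form a forest. Every frame is $0$-rooted, and a frame is $1$-rooted iff it has a $\leq_1$-least point. For a finite frame $F$, let $\Pow(F)$ be its power set algebra, with $L_k$ interpreted as the set of $k$-upsets.

A \emph{morphism} of frames is a map preserving each $\leq_k$. A \emph{$k$-edge} of a map $f$ is a pair $(f(u),f(v))$ with $u\leq_k v$. A morphism $f:X\to F$ is \emph{exact} if it is onto and each $\leq_k$ on $F$ is the transitive closure of the set of $k$-edges. If $f$ is exact and $h\circ f$ is a morphism, then so is $h$. A \emph{section} of $f$ is a morphism $s:F\to X$ such that $f\circ s$ is the identity. Sections are compared pointwise by $\leq_k$.

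Let $S(\T)$ be the Stone space of completions of $\T$. For $k\geq1$, write $u\leq_k v$ if every $\Sigma_{n+k}$ sentence in $u$ belongs to $v$. The first $m$ of these relations make $S(\T)$ a frame. A \emph{labelling} is a continuous morphism $f$ from $S(\T)$ to a finite, topologically discrete frame, and $[f=p]$ denotes a sentence defining $f^{-1}(p)$. A labelling $g$ \emph{refines} $f$ if $f=h\circ g$ for some morphism $h$.

\section{Preliminary principles}\label{sec:principles}

\subsection{Formalisation and the space of completions}

Call a formula \emph{$K$-bounded} if it is built by connectives and bounded quantifiers from $\Sigma_{K-1}$ formulae and primitive recursive relations.

\begin{fact}[{\citealp[Chapters I.1 and I.2]{hp1993}}]\label{fact:bounded}
For $1\leq K\leq n+m+1$, the $K$-bounded formulae are $\Delta_K$ in $\IS_{n+m}$, and this theory proves the least number principle for them.
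\end{fact}

By means of the partial satisfaction predicates, ``the $\Sigma_K$ sentence $\alpha$ has a witness $\leq t$'' is expressed by a $K$-bounded formula. For each $\alpha$, it is provable in $\IS_1$ that $\alpha$ holds iff it has a witness.

The set of theorems of an admissible theory $\U$ is of the form $\{\chi:\exists wP(\chi,w)\}$ with $P\in\Pi_n$. By a \emph{$\U$-proof of $\chi$} we mean a pair $\langle\chi,w\rangle$ satisfying $P$. This notion is $K$-bounded for $K>n$, and every admissible theory decides it correctly on standard numbers. Nothing else about it is used.

\begin{fact}\label{fact:space}
Let $\T$ be admissible.
\begin{enumerate}
\item A clopen subset of $S(\T)$ is a $k$-upset iff it is defined by a $\Sigma_{n+k}$ sentence.
\item For any $k\geq1$, a completion $u$ has a $k$-successor (respectively, $k$-predecessor) containing $\phi$ iff $\T+\phi$ is consistent with every $\Sigma_{n+k}$ (respectively, $\Pi_{n+k}$) sentence in $u$.
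\item \emph{(Reduction.)} Any finitely many clopen $k$-upsets can be shrunk to pairwise disjoint clopen $k$-upsets with the same union.
\item $S(\T)$ is arboreal.
\item If $\T$ is $\Sigma_{n+1}$-sound, then $\T+\Th_{\Pi_{n+1}}(\N)$ is consistent, and each of its completions is $\leq_1$-least in $S(\T)$.
\end{enumerate}
\end{fact}

\begin{proof}
Items 1 and 2 follow by compactness, and 3 by comparing least witnesses. For 4, suppose that $u,v\leq_k w$ are incomparable. Reducing two $\Sigma_{n+k}$ sentences $\alpha\in u\setminus v$ and $\beta\in v\setminus u$ gives incompatible $\Sigma_{n+k}$ sentences $\alpha'\in u$ and $\beta'\in v$, both of which belong to $w$. In 5, the $\Sigma_{n+1}$ sentences of such a completion are true, and hence provable in $\T$.
\end{proof}

By item 1, if $f:S(\T)\to F$ is an exact labelling, then $f^{-1}$ embeds $\Pow(F)$ in $\B(\T)$. In particular it preserves both the predicates $L_k$ and their negations. Every finite subalgebra of $\B(\T)$ arises in this way: send each completion to the atom it contains, and let $\leq_k$ be the transitive closure of the set of $k$-edges. The result is a frame, because a $(k+1)$-edge is a $k$-edge in both directions.

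\subsection{Three fixed points}

The sentences below are obtained from the parametric diagonal lemma. Their complexities follow from Fact~\ref{fact:bounded}.

\begin{lem}\label{lem:solovay}
Let $\U$ be admissible, $1\leq k\leq m+1$, and $r\geq1$. There are $\Sigma_{n+k}$ sentences $\sigma_1,\dots,\sigma_r$, pairwise incompatible over $\U$, such that for $\sigma=\bigvee_i\sigma_i$:
\begin{enumerate}
\item every completion of $\U$ has a $k$-predecessor containing $\lnot\sigma$;
\item every completion of $\U+\lnot\sigma$ has, for each $i$, a $k$-successor containing $\sigma_i$;
\item $\U+\sigma$ is $(n+k)$-inconsistent.
\end{enumerate}
Predecessors and successors are here taken in $S(\U)$.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ range over $\Sigma_{n+k}$ sentences. A $\U$-proof of $\alpha\to\lnot\sigma_i$ is a \emph{request} with index $i$, and a $\U$-proof of $\sigma\lor\beta$ is a \emph{restraint}. A request $p$ is \emph{active at} $t$ if $p\leq t$, its sentence $\alpha$ has a witness $\leq t$, and so does the sentence $\beta$ of every restraint below $p$. A request is \emph{granted} if it is the least active one at the least $t$ at which any request is active. Let $\sigma_i$ say that a request with index $i$ is granted. Provably in $\U$, at most one $\sigma_i$ holds, and $\sigma$ holds as soon as some request is active.

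For each standard $p$, $\U$ proves that $p$ is not granted. Indeed, if $p$ is a proof of $\alpha\to\lnot\sigma_i$, granting it would give $\alpha\land\sigma_i$. This proves 3.

Suppose that $\U\vdash\sigma\lor\beta$, with proof $p$. In $\U+\lnot\beta$, no request above $p$ is ever active, and no request $\leq p$ is granted, so $\sigma$ fails. Hence $\U\vdash\beta$. By Fact~\ref{fact:space}.2, this proves 1.

Finally, suppose that $\U\vdash\alpha\to\lnot\sigma_i$, with proof $p$. We have just seen that $\U$ proves the sentence $\beta$ of each restraint below $p$. Therefore $\U+\alpha$ proves that $p$ is eventually active, and so $\U\vdash\alpha\to\sigma$. This proves 2.
\end{proof}

\begin{lem}\label{lem:partition}
Let $\U$ be admissible and $(n+k)$-inconsistent, and let $r\geq1$. There are $\Sigma_{n+k}$ sentences $\delta_1,\dots,\delta_r$ that partition $S(\U)$ into sets each of which meets every $(k-1)$-class of $S(\U)$.
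\end{lem}

\begin{proof}
Let $\pi(y)\in\Pi_{n+k-1}$ witness the $(n+k)$-inconsistency. Then $\U$ proves that there is a least $c$ satisfying $\pi$, and it proves $c>j$ for each $j\in\omega$. A \emph{request} with index $i$ is now a $\U$-proof of $\alpha\to\lnot\delta_i$, where $\alpha$ is the conjunction of a $\Sigma_{n+k-1}$ and a $\Pi_{n+k-1}$ sentence. The request is \emph{correct} if $\alpha$ is true. Let $\delta_i$ say that $c$ exists, and that either the least correct request $\leq c$ has index $i$, or there is none and $i=1$. Provably in $\U$, exactly one $\delta_i$ holds.

By induction on the standard request $p$, its sentence $\alpha$ is refutable in $\U$. For $\U+\alpha$ proves that $p$ is the least correct request, and therefore proves both $\delta_i$ and $\lnot\delta_i$. So each $\delta_i$ is consistent with every $\alpha$ that is consistent with $\U$, and compactness gives the conclusion.
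\end{proof}

\begin{lem}\label{lem:mostowski}
Let $\U_1,\dots,\U_r$ be admissible extensions of an admissible $\T$, and let $\tau$ be a false $\Sigma_{n+1}$ sentence. There are $\Sigma_{n+1}$ sentences $\delta_1,\dots,\delta_r$, pairwise incompatible over $\T$, such that $\T\vdash\tau\to\bigvee_i\delta_i$ and each $\U_i+\delta_i$ is consistent.
\end{lem}

\begin{proof}
Say that $y$ \emph{points to} $j$ if $y$ is a $\U_j$-proof of $\lnot\delta_j$, or if $j=1$ and $\tau$ has a witness $\leq y$. Let $\delta_i$ say that the lexicographically least pair $(y,j)$ with $y$ pointing to $j$ exists and has $j=i$. If some $\U_i$ refutes $\delta_i$, then some $\delta_j$ is true. Since $\tau$ is false, $\U_j$ refutes this $\delta_j$, contradicting its consistency and $\Sigma_{n+1}$-completeness.
\end{proof}

\begin{bibl}
These lemmata are variants of known constructions for r.e.\ theories. For $r=1$, items 1 and 2 of Lemma~\ref{lem:solovay} are Solovay's theorem on doubly conservative sentences \citep[Theorem 2.7]{guaspari1979}. For $r=2$, Lemma~\ref{lem:partition} is due to \citet{kogure2025}, who also prove its converse. Lemma~\ref{lem:mostowski} uses the simultaneous Rosser argument of \citet{mostowski1961}. The tree structure of $\Sigma_1$ theories goes back to \citet{je1976}.
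\end{bibl}

\section{The decision procedure}\label{sec:decision}

We show that every finite tuple of sentences is described by a finite arboreal frame, and that such a frame has a realisation admitting only certain extensions, called split. Split extensions turn out to be possible over every realisation. This plan of looking for a worst case goes back to the work of \citet{lachlan1968} on r.e.\ sets, and for a single level of sentences it should be credited to \citet{ls2008}. The new difficulty is that all the levels must be controlled together, since refining at one level may disturb the others.

\subsection{Arboreal refinements}

\begin{lem}\label{lem:refine}
Let $0\leq d\leq m$, and let $\T$ be admissible and $\Sigma_{n+d}$-sound. Every labelling $f:S(\T)\to F$ is refined by an exact labelling onto a $d$-rooted arboreal frame $G$. The size of $G$ is bounded by a recursive function of $m$ and $|F|$ alone.
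\end{lem}

\begin{proof}
\emph{Step 1: an arboreal refinement.} Fix $k$. For the strictly increasing sequences $s$ of $k$-classes of $F$, define clopen $k$-upsets $V_s$, starting with $V_\emptyset=S(\T)$. Given $V_s$, obtain the sets $V_{s^\frown D}$ by applying reduction to the sets $\{u\in V_s:f(u)\geq_k D\}$. Here $D$ ranges over the classes strictly above the last term of $s$, or over all classes if $s$ is empty. Let $c_k(u)$ be the longest $s$ with $u\in V_s$. Its last term is the class of $f(u)$, and if $u\leq_k v$, then $c_k(u)$ is an initial segment of $c_k(v)$.

Let $G$ consist of the tuples $(s_1,\dots,s_m,p)$ in which $p\in F$ and each $s_k$ is a strictly increasing sequence of $k$-classes ending with that of $p$. Put $(\bar s,p)\leq_k(\bar s',p')$ if $s_j=s_j'$ for $j<k$ and $s_k$ is an initial segment of $s_k'$. Then $G$ is arboreal, and $g(u)=(c_1(u),\dots,c_m(u),f(u))$ is a labelling that refines $f$.

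\smallskip
\emph{Step 2: exactness.} We assign ordinal ranks to the classes of a finite arboreal frame, using the natural sum $\oplus$. The rank of an $m$-class is its cardinality. A chain $b$ of $k$-classes has \emph{weight} $w(b)=\bigoplus_{C\in b}\omega^{\rk C}$. The rank of a $(k-1)$-class is $\bigoplus_b\omega^{w(b)}$, where $b$ ranges over the maximal chains of $k$-classes inside it. The rank of the frame is that of its $0$-class. It drops if an $m$-class shrinks, and also if, inside one $(k-1)$-class, some maximal chains are each replaced by finitely many chains of smaller weight.

Suppose that $g$ is not exact. We replace it by a refinement whose frame is arboreal and of smaller rank.

If $g$ is not onto, delete a point outside its range. Then either an $m$-class shrinks, or for some $k$ a $k$-class disappears from a $(k-1)$-class that remains nonempty. In the latter case the maximal chains through it are shortened or disappear. So the rank drops.

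If $g$ is onto, take the greatest $k$ such that $\leq_k$ is not generated by the $k$-edges. One of the following cases applies.

\textbf{Case A}: Some $k$-class $C$ has a partition into nonempty sets $C_0,C_1$ with no $k$-edge from $C_1$ to $C_0$. If $k<m$, there is then no $(k+1)$-edge between the two sets in either direction. By the choice of $k$, they are unrelated by $\leq_{k+1}$. Remove $C_1\times C_0$ from $\leq_k$, so that $C$ is replaced by a chain $C_0<_kC_1$. The result is an arboreal frame, and $g$ is still a labelling. Both $C_i$ have smaller rank than $C$: they divide between them its points if $k=m$, and its maximal chains if $k<m$. Hence every chain through $C$ loses weight.

\textbf{Case B}: Some $k$-class $C$ has an immediate successor $D$ with no $k$-edge from $C$ to $D$. Put
\[
E=\{x:x\geq_kC\},\qquad E_1=E\setminus D,\qquad E_2=\{x:x\geq_kD\}.
\]
Both sets $g^{-1}(E_i)$ are clopen $k$-upsets. Reduce them to disjoint ones $W_1,W_2$ with union $g^{-1}(E)$. Replace $E$ by disjoint copies of $E_1$ and $E_2$. All relations are inherited from $G$, except that points in different copies are unrelated by $\leq_j$ for $j\geq k$. This is an arboreal frame, and sending each $u\in W_i$ to $g(u)$ in the $i$th copy gives a labelling that refines $g$. Each maximal chain through $D$ is replaced by at most two, one lacking $C$ and one lacking $D$. The other maximal chains are unchanged, so the rank drops.

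After finitely many steps we reach an exact labelling. The possible outcomes of a step form a finite list, computable from the frame alone, and all have smaller rank. By K\"onig's lemma, the tree of all possible runs from the frame of Step 1 is finite. It can therefore be computed, which gives the bound. This proves the lemma for $d=0$.

\smallskip
\emph{Step 3: a root.} We use induction on $d$, for all $n$ and $m$ simultaneously. We also allow $m=0$, in which case there is nothing to prove. Let $d>0$. The theory $\T'=\T+\Th_{\Pi_{n+1}}(\N)$ is $\Sigma_{n+d}$-sound, and admissible with respect to $n+1$ and $m-1$. Forget $\leq_1$. The induction hypothesis refines the restriction of $f$ to $S(\T')$ by an exact labelling $g_0$ onto a $(d-1)$-rooted arboreal frame $(G_0,\leq_2,\dots,\leq_m)$.

By Fact~\ref{fact:space}.1, finitely many theorems of $\T'$ suffice to show that the sentences $[g_0=q]$ define a map that preserves $\leq_2,\dots,\leq_m$ and through which $f$ factors. So they define such a map on $S(\T+\theta)$, for some true $\Pi_{n+1}$ sentence $\theta$. On $S(\T+\lnot\theta)$, refine $f$ by an exact labelling $g_1$ onto an arboreal frame $G_1$, taking $G_1$ empty if $\T\vdash\theta$.

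Let $G$ be the disjoint union of $G_0$ and $G_1$, with $G_0$ as a single $1$-class below all of $G_1$. It is arboreal and $d$-rooted, and $g=g_0\cup g_1$ is a labelling. Since $g_0$ maps $S(\T')$ onto $G_0$, Fact~\ref{fact:space}.5 shows that every pair in $G_0\times G$ is a $1$-edge. Hence $g$ is exact. As $f$ factors through $g$, it is refined by $g$. The bounds for $G_0$ and $G_1$ give one for $G$.
\end{proof}

\subsection{Coverings}

\begin{definition}
A labelling $f:S(\T)\to F$ is a \emph{covering} if the following holds whenever $R$ is $\equiv_0$ or one of the relations $\leq_k$, $\geq_k$, $\equiv_k$: if $f(u)\mathrel{R}p$, then there is a $v$ with $u\mathrel{R}v$ and $f(v)=p$.
\end{definition}

Every covering is exact.

\begin{lem}\label{lem:cover}
Let $\T$ be admissible, and suppose that $d=m$ or $\T$ is $(n+d+1)$-inconsistent. For every finite $d$-rooted arboreal frame $F$, there is a covering $f:S(\T)\to F$.
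\end{lem}

\begin{proof}
Let $e$ witness that $F$ is $d$-rooted. By recursion on $k$, we assign to each $k$-class $C$ a Boolean combination $\phi_C$ of $\Sigma_{n+k}$ sentences, consistent with $\T$. The $0$-class is assigned $\top$. For each $(k-1)$-class $B$, the sentences $\phi_C$ with $C\subseteq B$ will partition $\phi_B$ and satisfy:
\begin{enumerate}
\item[(i)] if $\phi_C\in u$, then $u$ has a $k$-successor containing $\phi_D$ iff $C\leq_kD$, and a $k$-predecessor containing $\phi_D$ iff $D\leq_kC$;
\item[(ii)] every completion containing $\phi_B$ is $\equiv_{k-1}$-equivalent to one containing $\phi_C$;
\item[(iii)] if $C$ is not minimal in $B$, then $\T+\phi_C$ is $(n+k)$-inconsistent.
\end{enumerate}

Suppose that $\phi_B$ is given. We first define sentences $\psi_C$, which will express $\bigvee_{D\geq_kC}\phi_D$. If $B$ has only one minimal $k$-class $C$, let $\psi_C=\phi_B$.

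If $B$ has several, then $\T+\phi_B$ is $(n+k)$-inconsistent. For $k>d$ this follows from the hypothesis. For $k\leq d$ we must have $e\notin B$. Take the least $j$ such that the $j$-class containing $B$ omits $e$. Then $1\leq j<k$, and this class lies strictly $\leq_j$-above $e$, so (iii) applies to it. We may therefore apply Lemma~\ref{lem:partition} to $\T+\phi_B$, and put $\psi_{C_i}=\phi_B\land\delta_i$ for the minimal classes $C_1,\dots,C_r$.

Now proceed upwards. If $C$ is maximal, let $\phi_C=\psi_C$. If $C$ has immediate successors $D_1,\dots,D_r$, apply Lemma~\ref{lem:solovay} to $\T+\psi_C$ and put
\[
\phi_C=\psi_C\land\lnot\sigma,\qquad\psi_{D_i}=\psi_C\land\sigma_i.
\]
Each $\psi_C$ defines a nonempty $k$-upset, which gives the left-to-right implications in (i). By Lemma~\ref{lem:solovay}.1, every completion containing $\psi_C$ has a $k$-predecessor containing $\phi_C$. If $\phi_C\in u$, then Lemma~\ref{lem:solovay}.2 gives $v\geq_ku$ containing $\psi_{D_i}$, and there is $w\leq_kv$ containing $\phi_{D_i}$. Since $S(\T)$ is arboreal and $\psi_{D_i}\notin u$, we have $u\leq_kw$. Iterating this proves (i). For (ii), use Lemma~\ref{lem:partition}, if needed, to move into the tree containing $C$, and then use (i) to move down to its root and up to $C$. Item (iii) is Lemma~\ref{lem:solovay}.3.

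It remains to label the completions containing $\phi_C$, for each $m$-class $C=\{p_0,\dots,p_r\}$. If $r=0$, give them the label $p_0$. Otherwise, apply Lemma~\ref{lem:solovay} to $\T+\phi_C$ with $k=m+1$, and use the label $p_0$ where $\lnot\sigma$ holds and $p_i$ where $\sigma_i$ holds. Since $\leq_{m+1}$ implies $\equiv_m$, each $m$-class of $S(\T)$ is mapped onto an $m$-class of $F$. By (ii) and downward induction, the same holds of $k$-classes for $0\leq k\leq m$. Together with (i), this shows that $f$ is a covering.
\end{proof}

\begin{lem}\label{lem:sections}
Let $\T$ be admissible, and let $f:S(\T)\to F$ be a covering of an arboreal frame. If $u\leq_kv$, then $f$ has sections $s\leq_ks'$ with $s(f(u))=u$ and $s'(f(v))=v$.
\end{lem}

\begin{proof}
We first show, by downward induction on $j\leq m$, that every completion $w$ lies on a section defined over the $j$-class of $f(w)$. For $j=m$, choose any preimages in the $m$-class of $w$.

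Suppose that the claim holds for $j\geq1$, and let $B$ be the $(j-1)$-class of $f(w)$. A \emph{skeleton} for $B$ is a choice of pairwise $\equiv_{j-1}$-equivalent completions $w_C\in f^{-1}(C)$, for the $j$-classes $C\subseteq B$, such that $C\leq_jD$ implies $w_C\leq_jw_D$. Given a skeleton, take over each $C$ a section through $w_C$. Their union is a section over $B$.

Any increasing choice along a chain $\{C:C\leq_jC_0\}$ extends to a skeleton: use the covering property for $\equiv_{j-1}$ at the other minimal classes, and the property for $\leq_j$ to move upwards. If $C_0$ is the class of $f(w)$, then the property for $\geq_j$ supplies such a choice with $w_{C_0}=w$. This proves the claim.

Now let $C_0$ and $C_1$ be the $k$-classes of $f(u)$ and $f(v)$, and let $B$ be their $(k-1)$-class. Suppose first that $C_0<_kC_1$. Starting from $w_{C_1}=v$, move downwards to choose $w_C$ for $C_0<_kC<_kC_1$. Each of these is comparable with $u$ and has a strictly greater label, so it lies above $u$. Put $w_{C_0}=u$, continue downwards, and extend to a skeleton. This gives one section $s=s'$ over $B$ through both $u$ and $v$.

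If $C_0=C_1$, choose $w_C$ for $C<_kC_0$ by moving downwards from $u$, put $w_{C_0}=v$, and extend to a skeleton. Replacing $v$ by $u$ gives another skeleton. We obtain sections $s\leq_ks'$ over $B$, through $u$ and $v$ respectively, that agree outside $C_0$.

In either case, extend $s$ and $s'$ outside $B$ by one and the same section over $F$ through $u$. On $B$, all three sections take values $\equiv_{k-1}$-equivalent to $u$. Since only the relations $\leq_j$ with $j<k$ connect $B$ to its complement, the extensions are morphisms.
\end{proof}

\subsection{Split extensions}

\begin{definition}
A morphism $h:Q\to F$ of finite frames is \emph{split} if each $\leq_k$ on $Q$ is the transitive closure of the set of pairs $(s(p),s'(p'))$, where $s\leq_ks'$ are sections of $h$ and $p\leq_kp'$.
\end{definition}

By reflexivity, every point of $Q$ then lies on a section. Being split is a decidable property.

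\begin{cor}\label{cor:split}
If $f$ is as in Lemma~\ref{lem:sections} and $f=h\circ g$ for an exact labelling $g$, then $h$ is split.
\end{cor}

\begin{proof}
For any $k$-edge $(g(u),g(v))$, take the sections $g\circ s$ and $g\circ s'$ provided by Lemma~\ref{lem:sections}.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\T$ be admissible, $f:S(\T)\to F$ any exact labelling, and $h:Q\to F$ split. If $\T$ is $\Sigma_{n+1}$-sound, assume that $Q$ is $1$-rooted. Then there is an exact labelling $g:S(\T)\to Q$ with $h\circ g=f$.
\end{lem}

\begin{proof}
A \emph{task} is a tuple $i=(k,s,s',p,p')$, where $s\leq_ks'$ are sections of $h$ and $(p,p')$ is a $k$-edge of $f$. There are finitely many tasks. For each, put
\[
\U_i=\T+[f=p]+\{\pi\in\Pi_{n+k}:\T+[f=p']\vdash\pi\}.
\]
By Fact~\ref{fact:space}.2, the completions of $\U_i$ are exactly those with label $p$ that have a $k$-successor with label $p'$. So $\U_i$ is consistent, and hence admissible.

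Next, choose a false $\Sigma_{n+1}$ sentence $\tau$. If $\T$ is not $\Sigma_{n+1}$-sound, let $\tau$ be a theorem of $\T$. Otherwise, let $t$ be a completion as in Fact~\ref{fact:space}.5. Then $f(t)$ is $\leq_1$-least in $F$, and we let $\tau$ define the clopen $1$-upset $\{u:f(u)\not\equiv_1f(t)\}$. It is false because $\tau\notin t$. In this case we also fix a section $s_0$ of $h$ through a $\leq_1$-least point of $Q$. Since $h$ is onto, $s_0$ maps the least $1$-class of $F$ into that of $Q$.

Take sentences $\delta_i$ for these $\U_i$ and $\tau$ from Lemma~\ref{lem:mostowski}. For $i=(k,s,s',p,p')$, let $\sigma^i$ be the $\Sigma_{n+k}$ sentence given by Lemma~\ref{lem:solovay} for $\U_i+\delta_i$ and $r=1$. Define
\[
g(u)=\begin{cases}
s(f(u))&\text{if }\delta_i\land\lnot\sigma^i\in u,\\
s'(f(u))&\text{if }\delta_i\land\sigma^i\in u,\\
s_0(f(u))&\text{if $u$ contains no }\delta_i.
\end{cases}
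\]
The last case arises only if $\T$ is $\Sigma_{n+1}$-sound and $\tau\notin u$, and then $g(u)$ is $\leq_1$-least. Clearly $g$ is continuous and $h\circ g=f$.

To see that $g$ is a morphism, let $u\leq_jv$. There is nothing to check if the same section is used at $u$ and $v$. If $v$ contains some $\delta_i$ and $u$ contains none, then $j=1$ and $g(u)$ is $\leq_1$-least. Otherwise $u$ and $v$ contain the same $\delta_i$ and disagree on $\sigma^i$, so $j\leq k$. If $j=k$, then $\sigma^i\in v\setminus u$, and $s(f(u))\leq_ks(f(v))\leq_ks'(f(v))$. If $j<k$, then $s$ and $s'$ are pointwise $\equiv_j$-equivalent, so again $g(u)\leq_jg(v)$.

For exactness, consider a task $i=(k,s,s',p,p')$. By the choice of $\sigma^i$, the theory $\U_i+\delta_i$ has completions $u\leq_ku'$ with $\sigma^i\in u'\setminus u$. Moreover, $u'$ has a $k$-successor $v$ with $f(v)=p'$, and $v$ contains $\delta_i\land\sigma^i$. Thus
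\[
(s(p),s'(p))\quad\text{and}\quad(s'(p),s'(p'))
\]
are $k$-edges of $g$. Since $f$ is exact, a path of $k$-edges of $g$ leads from $s(p)$ to $s'(p')$ whenever $s\leq_ks'$ and $p\leq_kp'$. Since $h$ is split, $g$ is exact.
\end{proof}

\subsection{The test}

Let $\Phi$ be $\forall x_1\dots x_a\exists y_1\dots y_b\,\Theta$, with $\Theta$ quantifier-free. Let $N$ be the bound from Lemma~\ref{lem:refine} for frames with at most $2^a$ points.

\begin{definition}
For $0\leq d\leq m$, the statement $\Phi$ \emph{passes test $d$} if the following holds. For every $d$-rooted arboreal frame $F$ with $|F|\leq N$ and all $A_1,\dots,A_a\subseteq F$, there are a split morphism $h:Q\to F$ and sets $B_1,\dots,B_b\subseteq Q$ such that $|Q|\leq2^b|F|$, the frame $Q$ is $1$-rooted if $d>0$, and
\[
\Pow(Q)\models\Theta(h^{-1}A_1,\dots,h^{-1}A_a,B_1,\dots,B_b).
\]
\end{definition}

This is decidable uniformly in $m$, $d$, and $\Phi$, and it mentions neither $n$ nor $\T$.

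\begin{thm}\label{thm:test}
Let $\T$ be admissible. Let $d=0$ if $\T$ is not $\Sigma_{n+1}$-sound, and $1\leq d\leq m$ if it is.
\begin{enumerate}
\item If $\T$ is $\Sigma_{n+d}$-sound and $\Phi$ passes test $d$, then $\B(\T)\models\Phi$.
\item Suppose that $d=m$ or $\T$ is $(n+d+1)$-inconsistent. If $\B(\T)\models\Phi$, then $\Phi$ passes test $d$.
\end{enumerate}
In particular, if $\T$ has degree $d$, then $\B(\T)\models\Phi$ iff $\Phi$ passes test $d$.
\end{thm}

\begin{proof}
For 1, take any $a$ sentences. The subalgebra they generate comes from an exact labelling with at most $2^a$ labels. By Lemma~\ref{lem:refine}, the sentences are of the form $f^{-1}A_1,\dots,f^{-1}A_a$ for an exact labelling $f$ onto a $d$-rooted arboreal frame with at most $N$ points. The test supplies $h:Q\to F$ and $B_1,\dots,B_b$, and Lemma~\ref{lem:extend} supplies $g$. Since $g^{-1}$ embeds $\Pow(Q)$ in $\B(\T)$, the sentences $g^{-1}B_1,\dots,g^{-1}B_b$ are the required witnesses.

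For 2, let $F$ and $A_1,\dots,A_a$ be given, and take a covering $f:S(\T)\to F$ by Lemma~\ref{lem:cover}. Choose witnesses in $\B(\T)$ for $f^{-1}A_1,\dots,f^{-1}A_a$. Together with the fibres of $f$, they generate a subalgebra with at most $2^b|F|$ atoms. Let $g:S(\T)\to Q$ be its exact labelling, and write $f=h\circ g$. By Corollary~\ref{cor:split}, $h$ is split. If $d>0$, then $Q$ is $1$-rooted by Fact~\ref{fact:space}.5. The subsets of $Q$ corresponding to the witnesses are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
The theories in question are admissible and of degree $m$, for every $m$. Given a statement, choose $m$ large enough and apply test $m$ to it or to its negation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The three theories in item 1 have degrees $m$, $0$, and $1$, respectively. Only the last needs comment. It proves a false $\Sigma_2$ sentence. If it proved a false $\Sigma_1$ sentence $\sigma$, then the consistent theory $\pa+\lnot\sigma$ would prove $\mathrm{RFN}_{\Sigma_1}(\pa)$, and hence its own consistency. So item 1 is decidable, and it remains to show that it implies item 3.

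Let $\T$ be admissible. If $\Phi$ is $\forall\exists$, then by item 1 it passes tests $0$ and $1$. Theorem~\ref{thm:test}.1 applies to $\T$ with $d=0$ or $d=1$, so $\B(\T)\models\Phi$. If $\Phi$ is $\exists\forall$, then $\lnot\Phi$ fails tests $0$ and $m$. Theorem~\ref{thm:test}.2 applies to $\T$ with $d=0$ or $d=m$, so $\B(\T)\not\models\lnot\Phi$.
\end{proof}

\section{Applications and limitations}\label{sec:applications}

\subsection{Partially conservative sentences}

A \emph{specification} is a propositional combination of conditions of the forms $t=0$, $t\in L_k$, and ``$\T+t$ is $\Gamma$-conservative over $\T+t'$\,''. Here $t,t'$ are Boolean terms in sentence variables, and $\Gamma$ is $\Pi_{n+k}$, $\Sigma_{n+k}$, or the class of Boolean combinations of $\Sigma_{n+k}$ sentences. In a frame, we read these three kinds of conservativity as saying that every point of $t'$ is related to some point of $t$ by $\leq_k$, $\geq_k$, or $\equiv_k$, respectively. By compactness, this reading is correct in $S(\T)$.

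\begin{cor}\label{cor:finite}
If $\T$ has degree $d$, then a specification is satisfiable by sentences over $\T$ iff it is satisfiable by subsets of a finite $d$-rooted arboreal frame. A specification that is satisfiable in a finite $m$-rooted arboreal frame is satisfiable over every admissible theory.
\end{cor}

\begin{proof}
Taking preimages under a covering preserves the truth value of each condition, so Lemma~\ref{lem:cover} turns a finite solution into sentences. Conversely, given sentences, choose a witness to each failure of conservativity, and add the $\Sigma_{n+k}$ sentences from which it is built. Apply Lemma~\ref{lem:refine} to the subalgebra so generated. The true conservativity conditions pass to the finite frame because the labelling is a surjective morphism, and the false ones remain false because their witnesses are present.
\end{proof}

For example, Solovay's theorem corresponds to the frame $e<_ka$. H\'ajek's \citeyearpar{hajek1979} theorem corresponds to the frame $e<_ka\equiv_kb$, with $a$ and $b$ unrelated by $\leq_{k+1}$. The set $\{e,a\}$ gives a $\Delta_{n+k+1}(\T)$ sentence that is conservative for Boolean combinations of $\Sigma_{n+k}$ sentences, and whose negation is $\Pi_{n+k}$-conservative.

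\begin{cor}
Every degree $d\leq m$ occurs, and theories of different degrees have different two-quantifier theories.
\end{cor}

\begin{proof}
The theory $\U=\pa+\Th_{\Pi_n}(\N)$ has degree $m$. For $d<m$, Lemma~\ref{lem:solovay} with $k=d+1$ and $r=1$ gives a $\Pi_{n+d+1}$-conservative extension of $\U$ that is $(n+d+1)$-inconsistent, and hence of degree $d$.

Consider the $\exists\forall$ statement that, for some $\delta$, both $\delta$ and $\lnot\delta$ are in $L_k$ and are consistent with every $\T$-consistent $\Pi_{n+k-1}$ sentence. For $k=1$, the last clause just says that $\delta\neq0,1$. In degrees below $k$, the statement holds by Lemma~\ref{lem:partition}. It fails if $\T$ is $\Sigma_{n+k}$-sound, since one of $\delta,\lnot\delta$ then follows over $\T$ from a true $\Pi_{n+k-1}$ sentence.
\end{proof}

\subsection{The role of $\Pi_n$-completeness}

\citet{blanck2021} distinguishes results that use only $\Sigma_n$-soundness from those that use $\Pi_n$-completeness. The weaker hypothesis suffices for the existential statements true of $\pa$, but not for two quantifiers.

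\begin{thm}\label{thm:sound}
Let $n\geq1$.
\begin{enumerate}
\item An existential statement in $L_1,\dots,L_m$ that holds in $\B_0(\pa)$ holds in $\B_n(\T)$ for every $\Sigma_{n+1}$-definable, $\Sigma_n$-sound extension $\T$ of $\IS_{n+m}$.
\item There is a sound, $\Sigma_{n+1}$-definable extension $\T$ of $\pa$ whose Lindenbaum algebra is atomic, and over which every $\Pi_{n+1}$-conservative sentence is provable.
\end{enumerate}
\end{thm}

\begin{proof}
For 1, Lemma~\ref{lem:refine} shows that the statement holds in $\Pow(F)$ for some $m$-rooted arboreal $F$. Take a covering of $F$ for the admissible theory $\T+\Th_{\Pi_n}(\N)$. By compactness, it extends to a labelling of $S(\T+\theta)$ for some true $\Pi_n$ sentence $\theta$. Give all other completions of $\T$ one fixed label. Since $\leq_k$-related completions agree on $\theta$, this is an exact labelling of $S(\T)$.

For 2, we work recursively in $\emptyset^{(n)}$. List all sentences as $\phi_0,\phi_1,\dots$ and the true $\Pi_n$ sentences as $\pi_0,\pi_1,\dots$. At stage $i$, let $\theta_i=\bigwedge_{j<i}(\pi_j\land\lnot\rho_j)$. Let $\U_i$ be $\pa+\theta_i+\phi_i$ if this is consistent, and $\pa+\theta_i$ otherwise. Use Rosser's theorem to find a false $\Sigma_1$ sentence $\rho_i$ consistent with $\U_i$, and let $u_i$ be a completion of $\U_i+\rho_i$. Put
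\[
\T=\bigcup_i\{\phi:\pa+\theta_i\vdash\phi\text{, and }\phi\in u_j\text{ for all }j<i\}.
\]
The union is increasing, so $\T$ is deductively closed. It is sound, r.e.\ in $\emptyset^{(n)}$, and contained in every $u_i$.

The sentence $\alpha_i=\theta_i\land\rho_i$ belongs to $u_i$, belongs to no earlier $u_j$, and is refuted by $\theta_{i+1}$. Hence $\T\vdash\alpha_i\to\phi$ for every $\phi\in u_i$, and $\alpha_i$ is an atom. If $\phi_i$ is consistent with $\T$, then by the definition of $\T$ it belongs to some $u_j$ with $j\leq i$. So the algebra is atomic. Finally, if $\T\nvdash\psi$, then $\T+\psi$ proves some $\lnot\alpha_j$, which is a $\Pi_{n+1}$ sentence unprovable in $\T$.
\end{proof}

\subsection{Flexible formulae}

Let $\Fm(\T)$ be the Boolean algebra of formulae with at most $x$ free, modulo provable equivalence in $\T$. We equip it with the operator $\exists x$ and with a predicate $L_1$ for the formulae that are $\T$-equivalent to $\Sigma_{n+1}$ formulae. The sentences are the fixed points of $\exists x$. Write $\alpha\subseteq\beta$ and $\alpha\equiv\beta$ for the terms $\forall x(\alpha\to\beta)$ and $\forall x(\alpha\leftrightarrow\beta)$.

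Kripke's \citeyearpar{kripke1962} theorem is the $\exists\forall$ statement that some $\gamma\in L_1$ has $(\gamma\equiv\sigma)\neq0$ for all $\sigma\in L_1$. The extension property in the question left open by \citet{blanck2021}, and since answered negatively by \citet{blanck2026}, is likewise a universal condition on $\gamma$ once it is phrased as $\Pi_{n+1}$-conservativity. No algorithm settles all questions of this form.

\begin{thm}\label{thm:formulae}
For every admissible $\T$, the $\exists\forall$ theory of $\Fm(\T)$ is undecidable.
\end{thm}

\begin{proof}
We may take $m=1$. Consider deterministic two-counter machines, started with empty counters, that have an accepting and a rejecting halting state. The machines that accept and those that reject form recursively inseparable sets, since such machines simulate Turing machines \citep{minsky1967}. For each machine we write down an $\exists\forall$ statement that is true if it accepts and false if it rejects.

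Formulae $\gamma_1,\gamma_2$ will count the increments and decrements of the first counter, and $\gamma_3,\gamma_4$ those of the second. A transition is a tuple $(q,G,j,q')$. Here $q,q'$ are states, and the guard $G$ is $\top$, a zero test $\gamma_1\equiv\gamma_2$ or $\gamma_3\equiv\gamma_4$, or a negated zero test. The index $j\leq4$ tells which count goes up, with $j=0$ if none does.

The statement says that there are $\gamma_1,\dots,\gamma_4\in L_1$, a formula $\nu$, and sentences $e_q$ such that:
\begin{enumerate}
\item[(a)] $\gamma_2\leq\gamma_1$, $\gamma_4\leq\gamma_3$, $e_{\mathrm{reject}}=0$, and $e_{\mathrm{start}}\land\bigwedge_i\lnot\exists x\gamma_i\neq0$;
\item[(b)] for all $\beta$, $\exists x(\nu\land\beta)\land\exists x(\nu\land\lnot\beta)=0$;
\item[(c)] for each transition $(q,G,j,q')$, all sentences $\sigma\in L_1$, and all $\alpha_1,\dots,\alpha_4$ with $\sigma\land\alpha_i$ and $\sigma\land\lnot\alpha_i$ in $L_1$, if
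\[
\sigma\land e_q\land G\land\bigwedge_i(\gamma_i\equiv\alpha_i)\neq0,
\]
then
\[
\sigma\land e_{q'}\land\bigwedge_{i\neq j}(\gamma_i\subseteq\alpha_i)\land(\gamma_j\subseteq\alpha_j\lor\nu)\land\lnot(\gamma_j\subseteq\alpha_j)\neq0.
\]
The last two conjuncts are omitted if $j=0$.
\end{enumerate}
Let $q_t$ be the state after $t$ steps, and let $a_i(t)$ be the number of those steps that have index $i$.

Suppose that the machine accepts after $r$ steps. By Lemma~\ref{lem:cover}, there is a covering $f$ of the chain $0<_1\dots<_1r$. Put
\[
e_q=\bigvee_{q_t=q}[f=t],\qquad\gamma_i=\bigvee_{t\leq r}\bigl([f\geq t]\land x<a_i(t)\bigr).
\]
Let $\nu$ be the disjunction of the formulae $[f=t+1]\land x=a_j(t)$, for those $t<r$ such that step $t+1$ has index $j\neq0$. Conditions (a) and (b) are clear.

For (c), let $u$ be a completion containing the antecedent, and let $t=f(u)$. Then $q=q_t$ and the guard is met, so $t<r$ and the transition is the one taken at step $t+1$. Choose $v\geq_1u$ with $f(v)=t+1$. For $l\in\omega$, the completion $u$ contains $\sigma\land\alpha_i(l)$ if $l<a_i(t)$, and $\sigma\land\lnot\alpha_i(l)$ otherwise. These sentences are $\Sigma_{n+1}$ over $\T$, so they belong to $v$. In $v$, the formula $\gamma_i$ is equivalent to $x<a_i(t+1)$, so $v$ contains the consequent.

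Conversely, suppose that (a)--(c) hold. We show by induction along the run that
\[
\T+e_{q_t}+\text{``each $\gamma_i$ has exactly $a_i(t)$ elements''}
\]
is consistent. Since $e_{\mathrm{reject}}=0$, it follows that the machine does not reject. The case $t=0$ is given by (a).

For the induction step, write $\gamma_i(x)$ as $\exists y\pi_i(x,y)$ with $\pi_i\in\Pi_n$, and order its elements by the least code $\langle x,y\rangle$ satisfying $\pi_i$. For standard $l$, the formula ``$x$ is the $l$th element of $\gamma_i$'' is $\Sigma_{n+1}$. Let $\sigma$ say that each $\gamma_i$ has at least $a_i(t)$ elements, and let $\alpha_i(x)$ say that $x$ is among the first $a_i(t)$ elements of $\gamma_i$. Under $\sigma$, the formula $\lnot\alpha_i(x)$ says that each of these elements exists and differs from $x$. So both $\sigma\land\alpha_i$ and $\sigma\land\lnot\alpha_i$ are in $L_1$.

By the induction hypothesis and the inclusions in (a), the antecedent of (c) holds for the next transition of the run. In a model of the consequent, each $\alpha_i$ is a subset of $\gamma_i$ with exactly $a_i(t)$ elements, and it equals $\gamma_i$ for $i\neq j$. If $j\neq0$, then $\gamma_j\land\lnot\alpha_j$ defines a nonempty subset of $\nu$. Applying (b) to the formula ``$x$ is element number $a_j(t)+1$ of $\gamma_j$'' shows that this subset is a singleton. This completes the induction.
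\end{proof}

\section{Discussion}

Apart from witness comparison, the only arithmetical constructions behind Theorem~\ref{thm:test} are the three fixed points of Section~\ref{sec:principles}. Every two-quantifier truth about $\B_0(\pa)$ is therefore a consequence of these constructions, and it generalises because they do.

The language does have limits. It has no symbols for the provability predicate, for truth, or for subtheories, so results on consistency statements and on hereditary conservativity fall outside it. Results such as that of \citet{kosv2022}, which find one sentence conservative over each of several given extensions, naturally use three quantifier blocks even when the extensions are finite.

Moreover, while Theorem~\ref{thm:transfer} applies to all admissible theories, Theorem~\ref{thm:test} determines the whole two-quantifier theory only of those that have a degree. For $m\leq2$ every admissible theory has one. For $m\geq3$ some do not, since an $\omega$-consistent theory may prove a false $\Sigma_3$ sentence.

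\begin{quest}
Is the two-quantifier theory of $\B_0(\T)$ decidable for every consistent r.e.\ extension $\T$ of $\pa$? Is the three-quantifier theory of $\B_0(\pa)$ decidable?
\end{quest}

\end{document}
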